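\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\CC}{\mathbb C}
\newcommand{\KK}{\mathbb K}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\hyp}[5]{{}_{#1}F_{#2}\!\left(\left.\begin{matrix}#3\\ #4\end{matrix}\right|#5\right)}

\begin{document}

\title[Classification of differential-difference properties]{Classification of Hypergeometric Series with Differential-Difference Properties}
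\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all hypergeometric series $F_n(x)$ for which both $xF_n$ and $F_n'$ are related to $F_n$ by linear recurrences in~$n$ that do not involve~$x$. Up to a polynomial factor in their coefficients and a change of $n$ into~$n/d$, they form one family indexed by a pair of integers, which contains the six families of Brisebarre and Salvy. Its recurrences are written as products of first order operators and shown to be minimal. The series that satisfy only one of the two relations are classified as well. Products of Bessel functions appear among them.
\end{abstract}

\maketitle

\section{Introduction}
For the classical orthogonal polynomials, multiplication by~$x$ and differentiation can both be traded for shifts of the index. The Legendre polynomials, for instance, obey
\[(2n+1)xP_n=(n+1)P_{n+1}+nP_{n-1},\qquad P_{n+1}'-P_{n-1}'=(2n+1)P_n.\]
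For a sequence of power series $F_n(x)$, the general form of these identities is
\begin{align}
\sum_jA_j(n)\,xF_{n+j}(x)&=\sum_jB_j(n)F_{n+j}(x),\tag{$\mathcal X$}\label{X}\\
\sum_jA_j(n)\,F'_{n+j}(x)&=\sum_jB_j(n)F_{n+j}(x).\tag{$\mathcal D$}\label{D}
\end{align}
In each of them, the sums are finite and the coefficients are polynomials in~$n$, not all zero.

Brisebarre and Salvy~\cite{BS} proved that six families of generalized hypergeometric series satisfy both relations, and they factored the operators into first order ones. They also gave a hypergeometric series with no relation~\eqref{X}, and left open whether their result extends to other families.

\subsection*{Contribution}
We find all the hypergeometric families that satisfy~\eqref{X}, \eqref{D} or both, with no genericity assumption on the parameters. The central family is
\begin{equation}\label{family}
F_n(x)=\sum_{k\ge0}\frac{(n+\mu)_{\ell k}}{(n+\lambda)_{mk}}\,
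\frac{(a_1)_k\dotsm(a_p)_k}{(b_1)_k\dotsm(b_q)_k}\,\frac{x^k}{k!},\qquad(\ell,m)\in\ZZ^2,
\end{equation}
where $(y)_j=\Gamma(y+j)/\Gamma(y)$ for $j\in\ZZ$. By the multiplication and reflection formulas, this is a generalized hypergeometric series in a multiple of~$x$. Families I to~VI of~\cite{BS} correspond to the pairs
\[(0,m),\quad(0,-m),\quad(m,m),\quad(-m,-m),\quad(m,-m),\quad(-m,m),\qquad m>0.\]

Theorem~\ref{thm:explicit} gives factored relations for every pair $(\ell,m)\ne(0,0)$, without exceptional values of $\lambda$ and~$\mu$. It also shows that, outside degenerate cases, they generate all the others. Theorem~\ref{thm:both} is the converse: apart from a polynomial factor in the coefficients and a rescaling of~$n$, no other family has both relations. Theorem~\ref{thm:one} lists the three further types that occur when only one relation is required. The mixed equations also discussed in~\cite{BS} are not considered here.

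\subsection*{Related work}
Relations for the extended Laguerre and Jacobi functions go back to Fields, Luke and Wimp~\cite{FLW,Wimp}. Our first order operators are a variant of those of~\cite{BS}. Fractions of recurrence operators are used there too, and they are applied to expansions in classical orthogonal polynomials in~\cite{BBS}.

The closest classification is that of Bernstein, Gourevitch and Sahi~\cite{BGS}. It concerns polynomials with hypergeometric coefficients that satisfy the three-term recurrence of orthogonal polynomials, and it covers Newtonian bases, which we do not. They found two ${}_4F_1$ families related to Lommel polynomials; these belong to our type~(C). They left open which parameters are possible when such coefficients carry a polynomial factor. The congruences of \S\ref{sec:opp} give these parameters modulo integers, for relations of any order.

As in~\cite{BGS}, we start from the Ore--Sato theorem and compare poles. The count in Lemma~\ref{lem:pencil} is in the spirit of van Hoeij's valuation growths~\cite{vH}, and Lemma~\ref{lem:eigen} adapts an argument of Schur~\cite{Schur} on commuting operators.

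\section{Definitions and Notation}
\subsection{Hypergeometric Families}
Let $\KK=\CC(n)$. A \emph{hypergeometric family} is a series $F_n(x)=\sum_{k\ge0}U(n,k)x^k$ in $\KK[[x]]$ such that, for large~$k$, the coefficient $U(n,k)$ is nonzero and $U(n,k-1)/U(n,k)$ is given by a rational function of $n$ and~$k$.

Since $n$ is an indeterminate, this includes the series that terminate at integer values of~$n$. It covers every ${}_pF_q$ whose parameters are rational functions of~$n$, except for the polynomials of bounded degree, which trivially satisfy both relations. A relation that holds for infinitely many integers~$n$ holds in~$\KK[[x]]$. Conversely, a relation in $\KK[[x]]$ can be specialized wherever no denominator vanishes.

The \emph{step} of the family is the least $d\ge1$ such that $U(n+d,k)/U(n,k)$ is also rational for large~$k$. It is infinite if there is no such~$d$. The next lemma reduces the classification to families of step~1.

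\begin{lemma}\label{lem:step}
A family $F_n$ of finite step~$d$ satisfies \eqref{X}, resp.~\eqref{D}, if and only if $F_{dn}$ does. A family of infinite step satisfies \eqref{X} only if $U(n,k)/U(n,k-1)$ is free of~$k$, and \eqref{D} only if $kU(n,k)/U(n,k-1)$ is free of~$k$. These conditions are sufficient, and they exclude each other.
\end{lemma}
\begin{proof}
The $U(n+j,k)$ are hypergeometric sequences in~$k$ over~$\KK$. Such sequences are linearly independent when none of their quotients is rational~\cite{PWZ}. So a relation splits according to the class of $j$ modulo~$d$, or into relations involving a single~$j$ when the step is infinite. In the first case, change $n$ into~$dn$, and into $n/d$ for the converse. In the second one, compare coefficients; sufficiency is then a case of~\eqref{termrel} below.
\end{proof}

Let $S$ be the shift $n\mapsto n+1$ and $T$ the backward shift $k\mapsto k-1$. For a family of step~1, the quotients $SU/U$ and $TU/U$ are rational. By the Ore--Sato theorem~\cite{AP}, they are the quotients of a meromorphic function
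\begin{equation}\label{OS}
R(n,k)\,y^nz^k\prod_i\Gamma(\alpha_in+\beta_ik+c_i)^{\pm1},\qquad R\in\CC(n,k),\quad\alpha_i,\beta_i\in\ZZ.
\end{equation}
We call such a function a \emph{term} and denote it by $U$ again. It may be replaced by any function with the same two quotients.

\subsection{Linear Recurrence Operators}
Let $\cR$ be the ring of Laurent polynomials in~$S$ over~$\KK$, with $Sa(n)=a(n+1)S$. Let $\cQ$ be its skew field of fractions~\cite{Ore}. A polynomial in $\KK[x]$ is annihilated by a nonzero element of~$\cR$, so finitely many coefficients of~$F_n$ do not matter. Thus \eqref{X} and \eqref{D} amount respectively to
\begin{equation}\label{termrel}
\cA(TU)=\cB(U)\qquad\text{and}\qquad\cA(kU)=\cB(TU)
\end{equation}
for some nonzero $\cA,\cB\in\cR$. (If a relation has a zero side, then $U$, $TU$ and $kU$ are annihilated by the same nonzero operator, which can be used on both sides.) It follows that $U$ satisfies \eqref{D} if and only if $k!\,U$ satisfies~\eqref{X}.

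We work in the left vector space $\cV=\cQ\otimes_\cR\CC(n,k)U$. An element of $\CC(n,k)U$ vanishes in~$\cV$ exactly when a nonzero operator annihilates it. This happens for a function of~$k$ times an element of $\KK[k]$. The shift~$T$ and the nonzero elements of~$\CC(k)$ act on~$\cV$ as $\cQ$-linear bijections. In particular, a finite-dimensional subspace that is stable under~$k$ is stable under~$\CC(k)$. Relation~\eqref{X} says that $TU\in\cQ U$.

Two terms $U$ and $V$ are called \emph{equivalent} if $\cL(U)=\cM(h(n)z^kV)$ for some nonzero $\cL,\cM\in\cR$, some $z\neq0$ and some $h$ with $h(n+1)/h(n)\in\KK$. Each of the properties \eqref{X} and~\eqref{D} is invariant under equivalence.

\begin{lemma}\label{lem:eigen}
Give $n$ weight~$1$ and $S$ an integer weight~$\omega$. Let $\eta\in\cR$ be the sum of $c\,(n^{-\omega}S)^{\pm1}$, with $c\in\CC^*$, and of terms of negative weight. Let $V_1,\dots,V_r\in\cV$ be linearly independent, with $TV_j=\eta^eV_j$ for a common integer $e\ne0$. If an element $W$ of their span satisfies $TW\in\cQ W$, then $W\in\cQ\sum_jP_j(\eta)V_j$ for some $P_j\in\CC[t]$.
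\end{lemma}
\begin{proof}
We first show that the centralizer of $\eta^e$ in~$\cQ$ is $\CC(\eta)$. The automorphism $S\mapsto n^\omega S$ reduces this to $\omega=0$. Expand the elements of $\cQ$ as series $\sum_{i\le d}n^ig_i(S)$ with rational~$g_i$. The degree in~$n$ of a commutator is less than the sum of the degrees. So if $\gamma=n^dg(S)+\dotsb$ with $g\ne0$, the coefficient of $n^{d-1}$ in $[\eta^e,\gamma]$ is $\pm de\,c^eS^{\pm e}g(S)$. If $\gamma$ commutes with~$\eta^e$, this forces $d=0$. Then $\gamma-g((\eta/c)^{\pm1})$ commutes with $\eta^e$ and has negative degree, so it is zero.

Now let $W=\sum\gamma_jV_j$ with, say, $\gamma_1\ne0$. From $TW=\xi W$ we get $\gamma_j\eta^e=\xi\gamma_j$ for all~$j$. Hence the $\gamma_1^{-1}\gamma_j$ commute with~$\eta^e$, and it remains to reduce them to a common denominator.
\end{proof}

\section{Main results}
\begin{theorem}\label{thm:explicit}
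Let $F_n$ be the series~\eqref{family}, where $(\ell,m)\ne(0,0)$ and no $b_j$ is a nonpositive integer. Set
\begin{gather*}
\cS=\frac{n+\mu}{n+\lambda}S,\qquad D_j=m(n+\mu)-\ell(n+\lambda+j),\\
\cC_j=\frac1{D_j}(m\cS-\ell),\qquad
\cF_j(c)=\frac1{D_j}\bigl(n+\mu-\ell c-(n+\lambda+j-mc)\cS\bigr),\\
\cP_i^N(c_1,\dots,c_r)=\cC_{N-1}\dotsm\cC_{i+r}\,\cF_{i+r-1}(c_r-1)\dotsm\cF_i(c_1-1).
\end{gather*}
When $\ell=m$, the factors $1/D_j$ are omitted. Then, with $N=\max(p+\ell-m,q+1)$ and $N'=\max(p+\ell-m,q)$,
\begin{align}
\cP_{\ell-m}^N(a_1,\dots,a_p)\,\cS^\ell\,(xF_n)&=\cP_0^N(b_1,\dots,b_q,1)(F_n),\label{relX}\\
\cP_0^{N'}(b_1,\dots,b_q)(F_n')&=\cP_{\ell-m}^{N'}(a_1,\dots,a_p)\,\cS^\ell\,(F_n).\label{relD}
\end{align}
Suppose moreover that no $a_i$ is a nonpositive integer or one of the~$b_j$, and that $\mu-\lambda\notin\NN=\{0,1,\dots\}$ if $\ell=m$. Then every relation of type~\eqref{X}, resp.~\eqref{D}, is a left multiple of~\eqref{relX}, resp.~\eqref{relD}, by an element of~$\cR$.
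\end{theorem}

\begin{theorem}\label{thm:both}
A hypergeometric family of step~$1$ satisfies both \eqref{X} and~\eqref{D} if and only if, for large~$k$,
\begin{equation}\label{both}
U(n,k)=P(n,k)\,\frac{(n+\mu)_{\ell k}}{(n+\lambda)_{mk}}\,u_k,
\end{equation}
where $\ell,m\in\ZZ$, $\lambda,\mu\in\CC$, $P\in\KK[k]$, and $u_k$ is a hypergeometric sequence that does not depend on~$n$.
\end{theorem}

The last statement involves
\[\beta(\mu,\nu,s)=\frac{\Gamma(2s+1)}{\prod_{\pm,\pm}\Gamma(s+1\pm\frac\mu2\pm\frac\nu2)}.\]
For $s\in(\mu+\nu)/2+\NN$, this is the coefficient of~$t^s$ in the product of Bessel functions $I_\mu(2\sqrt t)I_\nu(2\sqrt t)$~\cite[\S10.31]{NIST}.

\begin{theorem}\label{thm:one}
A hypergeometric family of step~$1$ satisfies \eqref{X} if and only if $U$ has the form~\eqref{both} or is equivalent to one of the following terms. There, $m$ is a nonzero integer, the sums are finite, and their coefficients $e_c,e_j,e_j'$ are constants.
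\begin{enumerate}
\item[(A)] $f(n+mk)$, where $f(w+1)/f(w)$ is rational.
\item[(B)] $\displaystyle v(-mk)\sum_c\frac{e_c}{n+mk+c}\,\frac{v(n+c_0)}{v(n+c)}$, where $v$ is meromorphic and the quotients $v(y+m)/v(y)$ and $v(y+c_0)/v(y+c)$ are all rational.
\item[(C)] $\displaystyle\sum_{j\in\ZZ}\bigl(e_j\,\beta(\mu,\nu_n,s+j)+e'_j\,\beta(\mu+1,\nu_n,s+j-\tfrac12)\bigr)$, where $(\nu_n,s)$ is one of
\[(\nu+n,\ \sigma+mk+\tfrac n2),\quad(\nu-n,\ \sigma+mk-\tfrac n2),\quad(\nu+2n,\ \sigma+mk),\]
with $\mu,\nu,\sigma\in\CC$.
\end{enumerate}
The family satisfies \eqref{D} if and only if the same condition holds for $k!\,U$.
\end{theorem}

\section{Examples}
\subsection{Gegenbauer Polynomials}
Take $(\ell,m)=(-1,-2)$, $\lambda=1$ and $p=q=0$. Then
\[F_n=\hyp21{-n/2,\ (1-n)/2}{1-\mu-n}{-4x},\]
and $y^nF_n(-1/(4y^2))$ is the monic Gegenbauer polynomial of parameter~$\mu$. This pair $(\ell,m)$ is outside the six families of~\cite{BS}. Here $N=N'=1$ and $D_0=1-2\mu-n$, so that Theorem~\ref{thm:explicit} gives
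\begin{align*}
\frac n{n+\mu-1}\,xF_{n-1}&=\frac{n+\mu}{n+2\mu-1}(F_{n+1}-F_n),\\
\frac1{n+2\mu-1}\Bigl(2\,\frac{n+\mu}{n+1}F_{n+1}'-F_n'\Bigr)&=\frac n{n+\mu-1}F_{n-1}.
\end{align*}
The first identity is the usual three-term recurrence.

\subsection{A Family with More Parameters}
For $(\ell,m)=(2,1)$ and $p=q=1$,
\[F_n=\hyp32{(n+\mu)/2,\ (n+\mu+1)/2,\ a}{n+\lambda,\ b}{4x}.\]
We have $D_j=\mu-2\lambda-n-2j$ and $N=N'=2$. The relations are
\begin{align*}
\cF_1(a-1)\cS^2(xF_n)&=\cF_1(0)\cF_0(b-1)(F_n),\\
\cC_1\cF_0(b-1)(F_n')&=\cF_1(a-1)\cS^2(F_n).
\end{align*}

\subsection{Only One Relation}
The series with coefficients $(n+a)_k(n+b)_k$ is of type~(A). It satisfies $F_n-(n+a)(n+b)xF_{n+1}=1$, and applying $S-1$ gives~\eqref{X}. After division of its coefficients by~$k!$, it satisfies \eqref{D} instead. A second division gives ${}_2F_1(n+a,n+b;1;x)$, which satisfies neither relation, by \S\ref{sec:oneslope}.

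An instance of type~(B), with $v(y)=1/\Gamma(1-2y)$, is
\[U(n,k)=\frac1{(2k)!}\left(\frac{2n+2c}{n+k+c}+\frac1{n+k+c+1/2}\right).\]

The first case of type~(C) contains
\[\hyp23{(n+a+b-1)/2,\ (n+a+b)/2}{n+a,\ b,\ n+a+b-1}{4x}=\hyp01{-}{n+a}{x}\hyp01{-}{b}{x},\]
which inherits the recurrence of its first factor. The last case, with $m=-1$ and $\sigma=-1/2$, contains ${}_4F_1(n+a,1-n-a,n+b,1-n-b;1/2;x)$. For $a=1$, this is one of the two families of~\cite{BGS}; the other one has $\sigma=-1$. By Lemma~\ref{lem:pencil}, none of these examples of types (B) and~(C) satisfies~\eqref{D}.

\section{Proof of the Explicit Relations}\label{sec:explicit}
Write $U=G_0u_k$, where $u_k$ gathers the factors of~\eqref{family} that are free of~$n$, and
\[G_j=\frac{\Gamma(n+\lambda)}{\Gamma(n+\mu)}\,\frac{\Gamma(n+\mu+\ell k)}{\Gamma(n+\lambda+j+mk)}.\]
Then
\begin{equation}\label{contig}
G_j=(n+\lambda+j+mk)G_{j+1},\quad\cS G_j=(n+\mu+\ell k)G_{j+1},\quad\cS^\ell TG_0=G_{\ell-m}.
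\end{equation}
The first two identities give
\begin{equation}\label{key}
\begin{split}
(m\cS-\ell)G_j&=D_jG_{j+1},\\
\bigl(n+\mu-\ell c-(n+\lambda+j-mc)\cS\bigr)G_j&=(k+c)D_jG_{j+1}.
\end{split}
\end{equation}
As the operators are free of~$k$, it follows that
\[\cP_i^N(c_1,\dots,c_r)(G_i)=\varepsilon\,(k+c_1-1)\dotsm(k+c_r-1)\,G_N.\]
Here $\varepsilon=1$ if $\ell\ne m$. If $\ell=m$, only $i=0$ is needed, and $\varepsilon$ is the constant $D_0\dotsm D_{N-1}$.

Let $a(k)=\prod(k+a_i-1)$ and $b(k)=\prod(k+b_j-1)$. With $u_{-1}=0$,
\begin{equation}\label{urec}
a(k)u_{k-1}=kb(k)u_k\qquad(k\ge0).
\end{equation}
The coefficients of $x^k$ in the two sides of~\eqref{relX} are the two sides of~\eqref{urec} multiplied by~$\varepsilon G_N$. The same is true of the coefficients of~$x^{k-1}$ in~\eqref{relD}, with $N'$ for~$N$. This proves both relations.

We turn to minimality. Its hypotheses ensure that $u_k\ne0$ and that $D_j\neq0$ for $j\ge\min(0,\ell-m)$. For these~$j$ and for $J\ge j$,
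\begin{equation}\label{span}
\sum_{i=0}^{J-j}\KK\,S^iG_j=\{P\,G_J:\ P\in\KK[k],\ \deg P\le J-j\}.
\end{equation}
Indeed, the left side is contained in the right one by~\eqref{contig}. By~\eqref{key} with $c=0$, it contains $k^iG_J$ for $0\le i\le J-j$. Counting dimensions shows that no nonzero operator annihilates~$G_j$.

Let $\cA(xF_n)=\cB(F_n)$ be any relation. After multiplication by a power of~$S$, the operators $\cB$ and $\cA\cS^{-\ell}$ are polynomials in~$S$. For a large~$J$, comparing coefficients and using~\eqref{span} gives
\[\cB(U)=PG_Ju_k=QG_Ju_{k-1},\qquad\deg P\le J,\quad\deg Q\le J-\ell+m.\]
Hence $P(0)=0$ and, by~\eqref{urec}, $Pa=Qkb$. The polynomials $a$ and $b$ are coprime. If $a(0)\ne0$, then $kb$ divides~$P$. If $a(0)=0$, then $b(0)\ne0$, and $kb$ divides $P$ because both $b$ and $k$ do.

Thus $P=kbP_1$ and $Q=aP_1$, with $\deg P_1\le J-N$. By~\eqref{span}, $P_1G_J=\cL(\varepsilon G_N)$ for some $\cL\in\cR$. So $\cB$ acts on~$U$ like $\cL\,\cP_0^N(b_1,\dots,b_q,1)$, and these two operators are equal. The same follows for the operators on the other side.

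For~\eqref{D}, the comparison reads $PG_Jku_k=QG_Ju_{k-1}$. It gives $Pa=Qb$, and the argument ends in the same way with~$N'$.\qed

\section{Families Satisfying Both Relations}
\subsection{Normal Form}
Let $U$ be a term such that $\cA(TU)=\cB(U)$, where
\[\cA=\sum_{j\ge j_0}A_jS^j,\qquad\cB=\sum_{j\ge j_1}B_jS^j,\qquad A_{j_0}B_{j_1}\ne0.\]
Factors $h(n)z^k$ are dropped freely. By the reflection and multiplication formulas, the Gamma functions of~\eqref{OS} that involve both variables can be written $\Gamma(n+\ell k+c)^{\pm1}$. The nonzero rational number~$\ell$ is called the \emph{slope}.

Every irreducible factor $Q$ of the denominator of~$R$ is proportional to some $\alpha n+\alpha'k+c$ with integers $\alpha,\alpha'$. Otherwise, the translates $Q(n+i,k+j)$ are pairwise coprime. Among those that divide the denominator, take one with $j$ minimal, and then with $i$ minimal. Then $Q(n+i+j_0,k+j-1)$ gives a pole of exactly one summand of~$\cA(TU)$ and of no summand of~$\cB(U)$, which is impossible.

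A \emph{class} is a set of lines $y+i=0$, $i\in\ZZ$, where $y=n+\ell k+c$. Let $o(i)$ be the order of~$U$ along the $i$th line. It is $0$ for $i\ll0$ and has a constant value $o(\infty)$ for $i\gg0$. Put
\[e=-\min_io(i),\qquad e'=e+o(\infty).\]
These integers are nonnegative, and they vanish for almost all classes. For large~$J$, the order of $\Gamma(y-J)^e/\Gamma(y+J)^{e'}$ along the $i$th line is at most~$o(i)$, with equality for large~$|i|$. Taking these factors out of~$U$ gives the \emph{normal form}
\begin{equation}\label{normal}
U=P(n,k)\,u(k)\,\frac{\prod_{i=1}^{r_1}\Gamma(n+\ell_ik+c_i)}{\prod_{j=1}^{r_2}\Gamma(n+m_jk+d_j)},
\end{equation}
where $P$ is a polynomial and $u(k-1)/u(k)$ is rational. We call $e$ the \emph{multiplicity} of the class. It is both the number of its Gamma functions in the numerator and the maximal order of the poles of~$U$ on its lines.

Changing $n$ into~$-n$ preserves the existence of our relations. By the reflection formula, it exchanges $e$ and~$e'$, and hence $r_1$ and~$r_2$.

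\begin{lemma}\label{lem:slopes}
All the $\ell_i$ are equal to $\ell:=j_0-j_1$, and all the $m_j$ are equal to the same integer~$m$.
\end{lemma}
\begin{proof}
Order $\CC$ lexicographically by real and imaginary parts. Let $\gamma$ be least such that $U$ has a pole along $n+\ell_ik+\gamma=0$. The corresponding least value is $\gamma+j_0-\ell_i$ for $\cA(TU)$ and $\gamma+j_1$ for $\cB(U)$, since only the first summand has a pole there. So $\ell_i=j_0-j_1$. For the $m_j$, change $n$ into~$-n$.
\end{proof}

\begin{lemma}\label{lem:pencil}
If $U$ and $kU$ are linearly dependent in~$\cV$, then $r_1\le1$ and $r_2\le1$.
\end{lemma}
\begin{proof}
We have $\sum_{j\ge0}L_j(n,k)U(n+j,k)=0$, with $L_j\in\KK[k]$ of degree at most~1 and $L_0\ne0$. Fix a class and let $\bar o(i)=\min_{i'\le i}o(i')$. Along the $i$th line, $U(n+j,k)$ has order $o(i-j)$. Therefore $L_0$ vanishes there to order at least $\bar o(i-1)-\bar o(i)$. Summing over~$i$ gives the multiplicity of the class. Summing over the classes gives $r_1\le\deg_kL_0\le1$. The bound on $r_2$ follows by symmetry.
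\end{proof}

\subsection{Proof of Theorem~\ref{thm:both}}
If both relations hold, then $kU\in\cQ\,TU=\cQ U$. By the two lemmas, $r_1,r_2\le1$ and the slopes are integers. This is~\eqref{both}, with $\ell=0$ if $r_1=0$ and $m=0$ if $r_2=0$.

Conversely, let $U$ be as in~\eqref{both}. If $\ell=m=0$, it vanishes in~$\cV$. Otherwise, let $V=G_0u_k$. By~\eqref{key},
\[(m\cS-\ell)(kV)=\bigl(n+\mu-(n+\lambda)\cS\bigr)(V).\]
So $\cQ V$ is stable under~$k$, hence under~$\CC(k)$, and it contains~$U$. It also contains $G_{\ell-m}u_k$: this is trivial if $\ell=m$, and otherwise $G_{j+1}=\cC_jG_j$ for all~$j$. By~\eqref{contig}, it is then stable under~$T$. Thus $U$, $TU$ and $kU$ lie in a space of dimension at most~1, which gives both relations.\qed

\section{Families Satisfying One Relation}
We prove Theorem~\ref{thm:one}. By the remark that follows~\eqref{termrel}, only \eqref{X} has to be considered.

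\subsection{Sufficiency}\label{sec:suff}
A term $V$ of type~(A) satisfies $TV=S^{-m}V$.

A term $V$ of type~(B) has residue $e_cv(n+c_0)$ at $n+mk=-c$, while $S^mTV$ has residue $e_cv(n+m+c_0)$. Hence
\[S^mTV-\frac{v(n+m+c_0)}{v(n+c_0)}\,V\]
is a function of~$k$ times an element of~$\KK[k]$, and it vanishes in~$\cV$.

For type~(C), division by a common product of Gamma functions verifies that
\begin{align}
\beta(\mu,\nu-1,s)-\beta(\mu,\nu+1,s)&=\nu\,\beta(\mu,\nu,s+\tfrac12),\label{bes1}\\
\beta(\mu+1,\nu,s-\tfrac12)+\beta(\mu,\nu+1,s-\tfrac12)&=\bigl(s-\tfrac{\mu+\nu}2\bigr)\beta(\mu,\nu,s).\label{bes2}
\end{align}
Let $\tau$ be the shift $s\mapsto s-1$, so that $T=\tau^m$. By~\eqref{bes1}, $V=\beta(\mu,\nu_n,s)$ satisfies
\begin{equation}\label{eta}
\begin{aligned}
\tau V&=\eta V,&\eta&=S^{-2}-(\nu_n-1)S^{-1},&&\text{if }\nu_n=\nu+n;\\
\tau^{-1}V&=\eta V,&\eta&=\tfrac1{\nu_n(\nu_n-1)}(S^{-1}-1)+\tfrac1{\nu_n(\nu_n+1)}(S-1),&&\text{if }\nu_n=\nu+2n.
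\end{aligned}
\end{equation}
The operator $\eta$ depends neither on~$\mu$ nor on~$\sigma$. So the sums in~(C) satisfy the same equations, and \eqref{X} follows by iteration. The case $\nu_n=\nu-n$ is symmetric.

\subsection{The Possible Slopes}
From now on, $U$ satisfies~\eqref{X} and is in normal form. If $r_1,r_2\le1$, it has the form~\eqref{both}. We therefore assume that $r=\max(r_1,r_2)\ge2$.

\begin{lemma}\label{lem:cases}
After changing $n$ into $-n$ if necessary, one of the following holds:
\begin{enumerate}
\item[(i)] $r_1\ge r_2$, and either $r_2=0$ or $\ell=m$;
\item[(ii)] $(r_1,r_2)=(1,2)$ and $\ell=2m$;
\item[(iii)] $(r_1,r_2)=(2,2)$ and $\ell=-m$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $r_1r_2\ne0$ and $\ell\ne m$. At $n=1$, the homogeneous parts of highest degree of $SU/U$ and $TU/U$ are
\[\varphi(k)=\frac{(1+\ell k)^{r_1}}{(1+mk)^{r_2}},\qquad\psi(k)=C\,\frac{(1+mk)^{mr_2}}{(1+\ell k)^{\ell r_1}}\,k^\delta,\]
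with $C\ne0$ and $\delta\in\ZZ$. Divide $\cA(TU)=\cB(U)$ by~$U$ and take the parts of highest degree. As $\varphi$ is not constant, they do not cancel within either side, and we get $\psi\in\CC(\varphi)$. So the zeros and poles of~$\psi$ on the projective line form a union of fibers of~$\varphi$, a map of degree~$r$. They are all among $-1/\ell$, $-1/m$, $0$ and~$\infty$.

Let $r_1=r_2$. Since $\ell\ne m$, one of $0$ and~$\infty$ is a zero or pole of~$\psi$. Its fiber consists of $r$ distinct points other than $-1/\ell$ and $-1/m$. Hence $r=2$ and $\varphi(0)=\varphi(\infty)$, which is~(iii).

Let $r_1\neq r_2$, so that $\varphi(\infty)\in\{0,\infty\}$. If $\delta=0$, then $\psi$ is a constant times a power of~$\varphi$, and this forces $\ell=m$. So $\delta\ne0$, and the fiber of~$0$ reduces to that point, with multiplicity~$r$. The numerator of $\varphi'/\varphi$ is $\ell r_1-mr_2+\ell m(r_1-r_2)k$. Hence $r=2$ and $\ell r_1=mr_2$, which is (ii) up to symmetry.
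\end{proof}

Types (A) and~(C) are stable under the symmetry where it is needed. Type~(B) will only arise when $r_1=r_2$, and then no change of sign is made.

\subsection{Series of Residues}
In cases (i) and~(iii), we use the variables $n$ and $w=n+\ell k$. Then $S$ maps $(n,w)$ to $(n+1,w+1)$ and $T$ maps it to $(n,w-\ell)$. Write
\[U=P(n,w)f(w)\Theta(n,w),\]
where $f$ gathers the Gamma functions of slope~$\ell$.

For $G\in\CC(n,k)U$ and $e\ge1$, let $G_{c,e}(n)$ be the coefficient of $(w+c)^{-e}$ in the Laurent expansion of~$G$ with respect to~$w$. Set
\[\pi_{c,e}(G)=\sum_{i\in\ZZ}G_{c+i,e}(n)\,S^i.\]
This is an element of the skew field of Laurent series in~$S$ with meromorphic coefficients, which contains~$\cQ$. From the definition,
\begin{equation}\label{pi}
\pi_{c,e}(\cL G)=\cL\,\pi_{c,e}(G)\quad(\cL\in\cR),\qquad\pi_{c,e}(TG)=\pi_{c,e}(G)\,S^{-\ell}.
\end{equation}
When the class of $w+c$ has multiplicity $e\ge1$, we write $\pi_c$ for the nonzero series $\pi_{c,e}(U)$.

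\begin{lemma}\label{lem:res}
Let $c$ and $c'$ belong to classes of positive multiplicity.
\begin{enumerate}
\item[(a)] $\pi_c=\tilde\pi_c\,\Theta(n,-c)$ with $\tilde\pi_c\in\KK((S))$.
\item[(b)] $\pi_c^{-1}\pi_{c'}=\sum_ig_i(n)S^i$, where $g_i$ is $\ell$-periodic and is a rational multiple of $\Theta(n+i,-c')/\Theta(n,-c)$.
\item[(c)] If the multiplicity of $c$ is at least~$2$, then $(\partial_w\Theta/\Theta)(n,-c)$ is the sum of a rational function and an $\ell$-periodic one.
\end{enumerate}
\end{lemma}
\begin{proof}
By~\eqref{pi}, each of the series $\pi=\pi_{c,e}(U)$ satisfies $\cA\pi S^{-\ell}=\cB\pi$. So for two of them, $\pi\neq0$ and~$\pi'$, the series $\pi^{-1}\pi'$ commutes with~$S^\ell$. This means that its coefficients are $\ell$-periodic.

Let $e$ be the multiplicity of~$c$. Near $w=-c-i$, write $U=\phi_i(n,w)\Theta(n+i,w+i)$. Then $\phi_i$ is $f(w)$ times a rational function, and its pole has order at most~$e$. This gives~(a), and (b) follows. If $e\ge2$, it also gives
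\[\pi_{c,e-1}(U)=\tilde\pi\,\Theta(n,-c)+\tilde\pi_c\,\partial_w\Theta(n,-c),\qquad\tilde\pi\in\KK((S)).\]
The coefficient of $S^0$ in $\pi_c^{-1}\pi_{c,e-1}(U)$ then yields~(c).
\end{proof}

\subsection{A Single Slope}\label{sec:oneslope}
In case~(i), $\Theta=u(k)=v(n-w)$. We take for $v(y)$ a rational function times a product of factors $\Gamma((y+a)/|\ell|)^{\pm1}$. We may assume that no factor of the numerator has $a$ congruent modulo~$\ell$ to that of a factor of the denominator. Note that $v$ has no zero or pole when $\operatorname{Re}y$ is large. The factors of~$P$ that depend only on~$k$ are put into~$v$.

Suppose first that $v$ is rational. The span of the $w^jf(w)$ in~$\cV$ is stable under~$k$. It has finite dimension, because the first order recurrence of~$f$ is a polynomial equation in~$k$ with coefficients in~$\cR$. Hence it contains~$U$. On the elements $w^jf(w)$, the shift $T$ acts as~$S^{-\ell}$. Lemma~\ref{lem:eigen} with $\eta=S$ shows that $U$ is equivalent to a rational function of~$w$ times~$f(w)$. This is type~(A).

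Suppose now that $v$ is not rational. We show that $f$ is rational and that $U$ is of type~(B).

\smallskip
\emph{All multiplicities are $1$.} Otherwise, by Lemma~\ref{lem:res}(c), $v'/v$ is a rational function plus a periodic one. The periodic function has no pole in a right half-plane, so it has none at all. But $v'/v$ has infinitely many poles.

Thus there are at least two classes, say those of $c$ and~$c'$. In Lemma~\ref{lem:res}(b), Stirling's formula shows that a nonzero $g_i(n)$ is asymptotic to some $Cn^\alpha$ as $n\to+\infty$ along horizontal lines. Being periodic, $g_i$ is constant. So $\pi_{c'}=\pi_c\,g(S)$ with $g\in\CC((t))$ nonzero. Let $f_{c,i}$ be the residue of $f$ at $-c-i$. We have obtained an identity between commutative series:
\begin{equation}\label{ratio}
Y_{c'}=g(t)\,Y_c,\qquad Y_c=\sum_iP(n,-c-i)\,f_{c,i}\,v(n+c+i)\,t^i.
\end{equation}

\smallskip
\emph{The series $g$ is rational.} Suppose that $v$ has a Gamma factor in its numerator. Then some coefficient of~$Y_c$ has a pole~$n_0$, and only finitely many coefficients of $Y_c$ and~$Y_{c'}$ have a pole at~$n_0$. Extracting a suitable negative power of $n-n_0$ from~\eqref{ratio} gives $Q'=gQ$, where $Q\ne0$ and $Q'$ are Laurent polynomials.

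Otherwise, there is $\delta>0$ such that $v(n+\gamma)/v(n)$ has an asymptotic expansion in $n^{-\delta\gamma}\CC[[1/n]]$, with a nonzero first term, as $n\to+\infty$. A given power of~$n$ then occurs in only finitely many coefficients of $Y_c/v(n)$ and $Y_{c'}/v(n)$. Extracting one that occurs in $Y_c/v(n)$ gives the same conclusion.

\smallskip
\emph{The function $f$ is rational.} Assume that $f$ has infinitely many poles in the class of~$c$, so that $f_{c,i}\ne0$ for all large~$i$. The residues $f_{c',i}$ are either all zero or all nonzero for large~$i$. Take the coefficient of~$t^I$ in $QY_{c'}=Q'Y_c$ and change $n$ into $y-I$. For all large~$I$,
\begin{equation}\label{dep}
\sum_{\gamma\in\Omega}e_\gamma(I)\,P(y-I,-\gamma-I)\,v(y+\gamma)=0,
\end{equation}
where $\Omega\subset\CC$ is a fixed nonempty finite set and the constants $e_\gamma(I)$ are nonzero.

If $v$ has a Gamma factor in its numerator, let $y_0$ be its largest pole and $\gamma_0$ the least element of~$\Omega$, for the lexicographic order. At $y=y_0-\gamma_0$, only $v(y+\gamma_0)$ has a pole. So $P(y_0-\gamma_0-I,-\gamma_0-I)=0$ for all large~$I$. Then $n-w-y_0$ divides~$P$, which was excluded.

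Otherwise, for large~$I$, the summands of~\eqref{dep} divided by~$v(y)$ are asymptotic to nonzero multiples of $y^{\deg_nP-\delta\gamma}$. These exponents are distinct, so the sum cannot vanish.

Hence $f$ has finitely many poles. Each of the $r_1$ classes therefore has $e'\ge1$. Since $r_2\le r_1$, it follows that $r_2=r_1$ and that $f$ is rational.

\smallskip
\emph{The term is of type} (B). Let $c_1,\dots,c_r$ represent the classes, and write $\pi_{c_j}=\pi_{c_1}h_j(S)$ with $h_j$ rational. Moving $c_j$ by an integer, we may assume that the Laurent series $h_j$ has a nonzero coefficient of degree~0. Let $\Lambda$ be the group of all~$\epsilon$ such that $v(y+\epsilon)/v(y)$ is rational, and let $\Lambda\cap\ZZ=m'\ZZ$. By Lemma~\ref{lem:res}(b), $c_j-c_1\in\Lambda$ and $h_j$ is a function of~$S^{m'}$. So $h_j=E_j/E_1$ for some polynomials $E_j=\sum_ie_{c_j+i}S^i$ in~$S^{m'}$.

These coefficients define a term~$V$ of type~(B), with $m=\ell$ and $c_0=c_1$, such that $\pi_{c_j,1}(V)=v(n+c_1)E_j$. Thus, for all~$j$,
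\[\pi_{c_j}=\gamma\,\pi_{c_j,1}(V),\qquad\gamma=\tilde\pi_{c_1}\bigl(v(n+c_1)\,E_1\,v(n+c_1)^{-1}\bigr)^{-1}.\]
Both $\tilde\pi_{c_1}$ and the operator in parentheses belong to~$\cR$, so $\gamma=\cL^{-1}\cM$ with $\cL,\cM\in\cR$ nonzero. By~\eqref{pi}, $\cL U-\cM V$ has no pole on the lines $w=\text{const}$. It is therefore a function of~$k$ times an element of $\KK[k]$, and it vanishes in~$\cV$. Hence $U$ is equivalent to~$V$.

\subsection{The Case $\ell=2m$}\label{sec:double}
In case~(ii),
\[U=P(n,k)\,u(k)\,\frac{\Gamma(n+2mk+c)}{\Gamma(n+mk+d_1)\Gamma(n+mk+d_2)},\qquad j_0-j_1=2m.\]
We compute $B_{j_1}/A_{j_0}$ in two ways. Let $n+2mk+\gamma=0$ be the first line of poles of~$U$, as in Lemma~\ref{lem:slopes}, and let $H(n)$ be the residue there. Then
\[A_{j_0}(n)H(n+j_0)=B_{j_1}(n)H(n+j_1).\]

Next, let $P_\infty(n)$ be the leading coefficient of~$P$ in~$k$. As $k\to\infty$, the quotient $SU/U$ is asymptotic to $2P_\infty(n+1)/(mkP_\infty(n))$, and $TU/U$ to a constant times a power of~$k$. So the first summands dominate in $\cA(TU)=\cB(U)$. This gives, for some constant $C\ne0$,
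\[C\,A_{j_0}(n)P_\infty(n+j_0)=B_{j_1}(n)P_\infty(n+j_1).\]

Therefore $H/P_\infty$ is multiplied by a constant when $n$ increases by~$2m$. On the line of poles, this is the shift $k\mapsto k-1$, and $H$ is a rational multiple of $u(k)/\prod_j\Gamma(d_j-\gamma-mk)$. As $\gamma-c\in\ZZ$, the reflection formula lets us take for~$u$ a rational multiple of $1/\prod_j\Gamma(mk+1+c-d_j)$, up to a factor~$z^k$. Thus $U$ is a polynomial times a rational function of~$k$ times
\[V=\beta(\mu,\nu+n,\sigma+mk+\tfrac n2),\qquad\sigma=\tfrac{c-1}2,\quad\mu=d_1-d_2,\quad\nu=d_1+d_2-c-1.\]

\subsection{The Case $\ell=-m$}\label{sec:opp}
In case~(iii), let $y=\ell k$ and view $P$ and $u$ as functions of~$y$. Then
\[U=PU^0,\qquad U^0=u(y)\,\frac{\Gamma(n+y+c_1)\Gamma(n+y+c_2)}{\Gamma(n-y+d_1)\Gamma(n-y+d_2)}.\]
Put $g=c_1+c_2-d_1-d_2$. We first determine~$u$ by letting $n\to\infty$ in two regimes: $y$ fixed, and $y$ of order~$n^2$.

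Give $n$ weight~1, and $y$ weight $0$ or~$2$. Let $R^*$ denote the homogeneous part of highest weight of a rational function~$R$. For both choices, $(SU^0/U^0-1)^*$ has weight~$-1$ and equals $\partial_n\Phi/\Phi$, where
\[\Phi=n^{4y+g}\quad\text{(weight $0$)},\qquad\Phi=\exp(2n^2/y)\quad\text{(weight $2$)}.\]
So if $R$ has weight~$d$, then $(S-1)(RU^0)/U^0$ has weight at most $d-1$, and its part of that weight is $\partial_n(R^*\Phi)/\Phi$.

We may take $\cA$ and $\cB$ in $\CC[n][S]$. Expand each of them in monomials $n^i(S-1)^j$, keep those for which $i-j$ is maximal, and replace $S-1$ by~$\partial_n$. This produces operators $n^\alpha A^*(\theta)$ and $n^{\alpha'}B^*(\theta)$, where $\theta=n\partial_n$ and $A^*,B^*$ are nonzero polynomials. Then
\begin{equation}\label{lead}
n^\alpha A^*(\theta)\bigl((TU/U^0)^*\,\Phi\bigr)=n^{\alpha'}B^*(\theta)\bigl(P^*\Phi\bigr),
\end{equation}
provided that neither side vanishes. This will be clear from the expressions below.

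In weight~0, write $P^*=P_0(y)n^e$. Then $(TU/U^0)^*=n^{e-4\ell}P_0(y-\ell)u(y-\ell)/u(y)$. So \eqref{lead} gives $\alpha'=\alpha-4\ell$ and
\begin{equation}\label{reg1}
\frac{B^*(4y+g+e)}{A^*(4y+g+e-4\ell)}=\frac{P_0(y-\ell)\,u(y-\ell)}{P_0(y)\,u(y)}.
\end{equation}

In weight~2, $(TU/U^0)^*$ is $CP^*$ times a power of~$y$, for a constant $C\ne0$. Comparing the weights in~\eqref{lead} shows that this power is $y^{-2\ell}$. With $t=n^2/y$, the function $P^*\Phi$ is a power of~$y$ times
\[\Psi=n^{\tilde e}\sum_{j\ge0}\Psi_jt^j,\qquad\Psi_j=\frac{2^jQ(j)}{j!},\]
for an integer~$\tilde e$ and a nonzero polynomial~$Q$. Now \eqref{lead} reads $Ct^{2\ell}A^*(\theta)\Psi=B^*(\theta)\Psi$. Hence, for large~$j$,
\begin{equation}\label{reg2}
\frac{B^*(\tilde e+2j)}{A^*(\tilde e+2j-4\ell)}=C\,\frac{\Psi_{j-2\ell}}{\Psi_j}.
\end{equation}

Both \eqref{reg1} and \eqref{reg2} are identities of rational functions. Compare them at $j=2y-\kappa$, where $\kappa=(\tilde e-e-g)/2$. Up to a factor~$z^k$, we may then take for $u$ a rational multiple of $1/\Gamma(2y+1-\kappa)$, or equivalently of $\Gamma(\kappa-2y)$. Moreover,
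\begin{equation}\label{kappa}
2\kappa\equiv d_1+d_2-c_1-c_2,
\end{equation}
where all congruences are modulo~$\ZZ$.

We claim that, after renumbering,
\begin{equation}\label{cong}
d_1\equiv c_1+\kappa,\qquad d_2\equiv c_2+\kappa.
\end{equation}
Up to a rational function of~$k$,
\[\Theta(n,w)=\frac{\Gamma(2n-2w+\kappa)}{\Gamma(2n-w+d_1)\Gamma(2n-w+d_2)}.\]
For fixed $w$, it has no zero or pole when $\operatorname{Re}n$ is large. So the periodic function in Lemma~\ref{lem:res}(c) has no pole, and the nonzero $g_i$ in Lemma~\ref{lem:res}(b) have no zero or pole.

If $c_1\equiv c_2$, part~(c) shows that
\[2\frac{\Gamma'}\Gamma(2n+2c_1+\kappa)-\frac{\Gamma'}\Gamma(2n+c_1+d_1)-\frac{\Gamma'}\Gamma(2n+c_1+d_2)\]
has finitely many poles, and \eqref{cong} follows. If $c_1\not\equiv c_2$, part~(b) gives an equality of multisets modulo~$\ZZ$:
\[\{2c_1+\kappa,\ c_2+d_1,\ c_2+d_2\}=\{2c_2+\kappa,\ c_1+d_1,\ c_1+d_2\}.\]
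When $2c_1\not\equiv2c_2$, each of $c_1+\kappa$ and $c_2+\kappa$ is congruent to some~$d_j$. These two $d_j$ are distinct, which gives~\eqref{cong}. When $c_1-c_2\equiv1/2$, we get $d_1-d_2\equiv1/2$. Then \eqref{kappa} becomes $2\kappa\equiv2(d_1-c_1)$. So $c_1+\kappa$ is congruent to $d_1$ or to~$d_2$, and $c_2+\kappa$ to the other one. This proves the claim.

Increase $\kappa$ by an integer so that $c_j+\kappa-d_j\in\NN$ for $j=1,2$. By the reflection formula, $U$ is a polynomial times a rational function of~$k$ times
\[V=\beta(\mu,\nu+2n,\sigma+mk),\qquad\sigma=\tfrac{\kappa-1}2,\quad\mu=c_1-c_2,\quad\nu=c_1+c_2+\kappa-1.\]

\subsection{End of the Proof}
Let $V=\beta(\mu,\nu_n,s)$ be the term found in \S\ref{sec:double} or \S\ref{sec:opp}. The coefficients of its first order recurrence in~$n$ have degree at most~2 in~$k$, and $k^2$ occurs. So $\cQ V+\cQ\,kV$ is stable under~$k$, and it contains~$U$. By Lemma~\ref{lem:pencil}, its dimension is~2.

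Set $V'=\beta(\mu+1,\nu_n,s-\frac12)$ and $V''=\beta(\mu,\nu_n+1,s-\frac12)$. Both are rational multiples of~$V$. If $\nu_n=\nu+n$, then $V''=S\eta V$ by~\eqref{eta}. If $\nu_n=\nu+2n$, then $(S^{-1}-1)V''=\nu_nV$ by~\eqref{bes1}. In both cases $V''\in\cQ V$, and \eqref{bes2} shows that $V,V'$ is a basis of $\cQ V+\cQ\,kV$.

By~\eqref{eta}, $T$ acts on $V$ and on~$V'$ as the same power~$\eta^{\pm m}$. The operator $\eta$ has the form required in Lemma~\ref{lem:eigen}, with $\omega=1$ in the first case and $\omega=2$ in the second. Since $U\ne0$ in $\cV$ by Lemma~\ref{lem:pencil}, it is equivalent to some $P_1(\eta)V+P_2(\eta)V'$. Replacing $\eta$ by~$\tau^{\pm1}$ shows that this is a term of type~(C).\qed

\begin{thebibliography}{99}
\bibitem{AP} S.~A. Abramov and M.~Petkov\v{s}ek. On the structure of multivariate hypergeometric terms. \emph{Adv. in Appl. Math.}, 29:386--411, 2002.
\bibitem{BBS} A.~Benoit, N.~Brisebarre, and B.~Salvy. Fractions of recurrence operators for generalized Fourier series in classical orthogonal polynomials. arXiv:2604.26944, 2026.
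\bibitem{BGS} J.~Bernstein, D.~Gourevitch, and S.~Sahi. On the classification of hypergeometric families of orthogonal polynomials on the real line. arXiv:2401.14715, 2024.
\bibitem{BS} N.~Brisebarre and B.~Salvy. Differential-difference properties of hypergeometric series. arXiv:2207.00393, 2022.
\bibitem{FLW} J.~L. Fields, Y.~L. Luke, and J.~Wimp. Recursion formulae for generalized hypergeometric functions. \emph{J. Approx. Theory}, 1:137--166, 1968.
\bibitem{vH} M.~van Hoeij. Finite singularities and hypergeometric solutions of linear recurrence equations. \emph{J. Pure Appl. Algebra}, 139:109--131, 1999.
\bibitem{NIST} F.~W.~J. Olver, D.~W. Lozier, R.~F. Boisvert, and C.~W. Clark, editors. \emph{NIST Handbook of Mathematical Functions}. Cambridge University Press, 2010.
\bibitem{Ore} O.~Ore. Theory of non-commutative polynomials. \emph{Ann. of Math.}, 34:480--508, 1933.
\bibitem{PWZ} M.~Petkov\v{s}ek, H.~S. Wilf, and D.~Zeilberger. \emph{$A=B$}. A~K Peters, 1996.
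\bibitem{Schur} I.~Schur. \"Uber vertauschbare lineare Differentialausdr\"ucke. \emph{Sitzungsber. Berliner Math. Ges.}, 4:2--8, 1905.
\bibitem{Wimp} J.~Wimp. Differential-difference properties of hypergeometric polynomials. \emph{Math. Comp.}, 29:577--581, 1975.
\end{thebibliography}

\end{document}
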